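\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\step}[2]{\smallskip\par Step #1: \textit{#2.}}

\begin{document}

\title[Sharp criteria above the ground state]{Sharp Criteria for Scattering and Blow-Up in Both Time Directions Above the Ground State for the Focusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

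\begin{abstract}
We study finite variance solutions of the intercritical focusing nonlinear Schr\"odinger equation above the ground state. Miller showed that sufficient angular momentum gives scattering in both time directions if the Kato kinetic energy is small and, under a further nonlinear condition, blow-up if it is large. For all $N\ge2$ and $0<s_c<1$ we determine exactly which values of the scale invariant quantities in that theorem force scattering, and we replace the nonlinear condition by a weaker one of optimal order. For $s_c\le1/2$ we show that the nonlinear condition can be dropped at large variance, under an optimal energy assumption, but cannot be dropped in general.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the focusing nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}
iu_t+\Delta u=-|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\R^N),
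\end{equation}
in dimension $N\ge2$. Its scaling preserves the norm of $\dot H^{s_c}$, and we always work in the intercritical range. Thus
\[
s_c=\frac N2-\frac2{p-1}\in(0,1),\qquad q:=\frac{N(p-1)}4>1 .
\]

Each $u_0$ generates a unique maximal solution, whose lifespan can end at a finite time only if $\norm{\nabla u(t)}_2\to\infty$ \cite{Caz}. We then speak of blow-up. A solution scatters in a given time direction if $e^{-it\Delta}u(t)$ converges in $H^1$ in that direction. Write $j=\operatorname{Im}(\bar u\nabla u)$ and $U[u]=\frac1{p+1}\norm u_{p+1}^{p+1}$. The flow conserves the mass and the energy,
\[
M[u]=\norm u_2^2,\qquad E[u]=\tfrac12\norm{\nabla u}_2^2-U[u],
\]
and the linear momentum $\int j$. On $\Sigma=\{u\in H^1:|x|u\in L^2\}$ it also conserves the angular momentum matrix $\int(x_aj_b-x_bj_a)$.

\subsection{The Soliton Solution}
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$, so that $e^{it}Q$ is a soliton. Pohozaev's identities give
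\[
\tfrac12\norm{\nabla Q}_2^2=q\,U[Q],\qquad E[Q]=(q-1)U[Q].
\]
Put $\gamma=(1-s_c)/s_c$ and $\mathfrak m=(M[u]/M[Q])^\gamma$. We measure the energy, the potential energy and the Kato kinetic energy of \cite{CMR,Mil} against those of $Q$:
\[
\cE=\mathfrak m\,\frac{E[u]}{E[Q]},\qquad
\cU=\mathfrak m\,\frac{U[u]}{U[Q]},\qquad
\cK=\mathfrak m\,\frac{\norm{\nabla|u|}_2^2}{\norm{\nabla Q}_2^2}.
\]
The sharp Gagliardo--Nirenberg inequality \cite{Wei,Kwo} then reads
\begin{equation}\label{GN}
\cU\le\cK^q ,
\end{equation}
with equality for $u\neq0$ only if $|u|$ is a multiple of a translated dilate of $Q$.

\subsection{Variance and Other Important Quantities}
For solutions in $\Sigma$, the variance $V=\int|x|^2|u|^2$ obeys
\[
V_t=4\int x\cdot j,\qquad V_{tt}=8\norm{\nabla u}_2^2-16q\,U[u].
\]
We measure the angular momentum by the conserved number
\[
L=\max\Big\{\int Sx\cdot j\ :\ S\text{ real},\ S^T=-S,\ \norm S_{\rm op}\le1\Big\}.
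\]
In the notation of \cite{Mil} one has $2L\ge|\mathbf M|$. Equality holds when the angular momentum matrix has rank at most two, which is the case for $N\le3$ and for all examples in this article. The rotational, radial and reduced energies are the scale invariant quantities
\[
\cL=\frac{\mathfrak m}{E[Q]}\,\frac{L^2}{2V},\qquad
\cR=\frac{\mathfrak m}{E[Q]}\,\frac{V_t^2}{32V},\qquad
\cH=\cE-\cL-\cR .
\]
In the hypotheses of a theorem these are evaluated at $t=0$. We also use the function
\[
\Phi(y)=\frac{q\,y^{1/q}-y}{q-1},
\]
which increases on $[0,1]$ from $0$ to $1$ and decreases on $[1,\infty)$ to $-\infty$.

\subsection{At and Below the Ground State}
For $u_0\in\Sigma$ with $\cE<1$ there is a dichotomy: the solution scatters in both time directions if $\cK<1$, and blows up in both if $\cK>1$ \cite{HR,DHR,FXC,Gue}. The case $\cE=1$ is classified in \cite{DR10,CFR}. Finite variance was recently removed from the blow-up statement for $\cE<1$, by Yang \cite{Yan} for the three dimensional cubic equation and by Liu and Yang \cite{LY} for $s_c\le1/2$.

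\subsection{Above the Ground State}
When $\cE>1$, a solution can behave differently in the two time directions \cite{CW,NS}. Blow-up criteria in this regime are given in \cite{HPR,DR15}. Duyckaerts and Roudenko \cite{DR15} (see also \cite{Ham}) treated data with $\cE-\cR\le1$. They obtained forward scattering if $\cU<1$ and $V_t\ge0$, and forward blow-up if $\cU>1$ and $V_t\le0$. We need two further results from their paper.

\begin{thm}[{\cite[Theorem 3.7 and Corollary 1.12]{DR15}}]\label{thm:DR}\
\begin{enumerate}
\item A forward global $H^1$ solution with $\limsup_{t\to\infty}\cU(t)<1$ scatters forward in time.
\item For $b>0$, the solution with data $e^{-ib|x|^2}Q$ blows up in finite positive time. It is global and scatters backward in time.
\end{enumerate}
\end{thm}

Miller used the angular momentum to reach conclusions in both time directions. In our notation the main theorem of that work is as follows, with $\cL$ computed from $|\mathbf M|/2$ in place of $L$.

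\begin{thm}[{\cite[Theorem 1.7]{Mil}}]\label{thm:M}
Let $u_0\in\Sigma$ satisfy $\cE>1$ and $\cE-\cL\le1$.
\begin{itemize}
\item If $\cK<1$, the solution scatters in both time directions.
\item If $\cK>1$ and, for some $\mu>1$,
\begin{equation}\label{Mcond}
\cL>\mu\bigg[\cE-\Phi\bigg(\Big(1+\frac{\cE-1}q+\frac{2\cR}{q(\mu-1)}\Big)^{q}\bigg)\bigg],
\end{equation}
the solution blows up in both time directions.
\end{itemize}
\end{thm}

Two questions arise. Which values of $(\cE,\cL,\cR)$ force scattering? And can \eqref{Mcond} be deleted, so that the dichotomy known for $\cE<1$ extends to $\cE-\cL\le1$?

\subsection{Main Results}
Our first two theorems answer the first question.

\begin{thm}[Scattering]\label{thm:scat}
Let $u_0\in\Sigma$ satisfy $\cE>1$, $\cK<1$ and
\begin{equation}\label{scat}
\frac{\cL}{\cE-1}+\frac{\cR}{\cE}\ge1 .
\end{equation}
Then the solution is global, satisfies $\cK(t)<1$ for all $t$, and scatters in both time directions.

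If $s_c\ge1/2$, the same holds with $V$ and $L$ computed in any hyperplane through the origin, as in Section \ref{sec:ineq}. Only the variance in that hyperplane then has to be finite.
\end{thm}

\begin{thm}[Optimality]\label{thm:opt}
Let $\cE>1$ and $\cL,\cR\ge0$ be numbers for which \eqref{scat} fails.
\begin{enumerate}
\item Some $u_0\in\Sigma$ with $\cK<1$ has exactly these values and blows up in finite positive time.
\item There are even data $u_{0,n}\in\Sigma$ with $\cK<1$, bounded in $H^1$, whose values of $(\cE,\cL,\cR)$ converge to the given ones, and whose solutions satisfy $\sup_{t\ge0}\cK(t)\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
The hypothesis $\cE-\cL\le1$ of Theorem \ref{thm:M} is \eqref{scat} without its second term. In unnormalized form, \eqref{scat} is
\[
\Big[E[u_0]-\frac{L^2}{2V_*}\Big]M[u_0]^\gamma\le E[Q]M[Q]^\gamma,\qquad V_*=V-\frac{V_t^2}{32E[u_0]} .
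\]
It allows $\cL$ to be arbitrarily small at any fixed $\cE$.

For $N=3$ and $3\le p<5$ one may optimize over hyperplanes. Let $\mathbf L=\int x\times j$, and let $\mathbb I=\int(|x|^2I-x\otimes x)|u_0|^2$ be the inertia tensor. Then data with $\cK<1$ scatter in both directions as soon as $(E[u_0]-\frac12\mathbf L\cdot\mathbb I^{-1}\mathbf L)M[u_0]^\gamma\le E[Q]M[Q]^\gamma$.
\end{remark}

\begin{remark}
The data in part (1) of Theorem \ref{thm:opt} carry linear momentum. Part (2) shows that \eqref{scat} cannot be relaxed in Theorem \ref{thm:scat} for data of zero momentum either. For those data we prove unbounded growth along the sequence, not blow-up.
\end{remark}

We turn to blow-up, first in the whole intercritical range.

\begin{thm}[Blow-Up]\label{thm:blow}
Let $u_0\in\Sigma$ satisfy $\cE>1$ and $\cK>1$. Suppose that
\begin{equation}\label{blow}
\lambda:=\frac{2s_c}{N}\,\frac{\cL}{\cE-\cE^{1/q}}>1
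\qquad\text{and}\qquad
\cR<\cE\,\frac{\lambda^q-1-q(\lambda-1)}{q-1}.
\end{equation}
Then the solution blows up in both time directions. Condition \eqref{Mcond} implies \eqref{blow}.
\end{thm}

\begin{remark}
For $\cR=0$, \eqref{Mcond} requires $\cL\gtrsim\cE^q$ at large energy, while \eqref{blow} requires only $\cL\gtrsim\cE$. For the three dimensional cubic equation the two thresholds are $2(\frac{1+2\cE}3)^{3/2}-\cE-1$ and $3(\cE-\cE^{2/3})$. By Section \ref{sec:opt}, no threshold below $\cE-1$ is possible, so the linear order is optimal.
\end{remark}

The last two theorems address the second question for $s_c\le1/2$. This range contains the three dimensional cubic and the two dimensional quintic equations.

\begin{thm}[Blow-Up at Large Variance]\label{thm:large}
Let $s_c\le1/2$, $\delta\in(0,1)$ and $K_0>0$. There are $V_0,\tau>0$ with the following property. If $u_0\in\Sigma$ satisfies
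\[
M[u_0]=M[Q],\quad \norm{\nabla u_0}_2^2\le K_0,\quad V\ge V_0,\quad \cK>1,\quad \cE-\cL-\cR\le1-\delta,
\]
then the solution blows up within time $\tau$ in both time directions. The statement is false with $1+\delta$ in place of $1-\delta$.
\end{thm}

\begin{thm}[Failure of the Dichotomy]\label{thm:ring}
Let $s_c\le1/2$ and $C>0$. There is $u_0\in C_c^\infty$ with zero linear momentum and
\[
\cE>1,\qquad\cK>1,\qquad\cR=0,\qquad\cE-\cL<-C,
\]
whose solution is global and scatters in both time directions.
\end{thm}

\begin{remark}
We do not know whether these two theorems hold for $s_c>1/2$. Extending Theorem \ref{thm:large} would also extend the theorem of \cite{LY}: approximate $H^1$ data by data in $\Sigma$, translate these far from the origin, and use lower semicontinuity of the lifespan.
\end{remark}

Theorems \ref{thm:scat} and \ref{thm:blow} build on the study of the reduced energy in \cite{DR15,Mil}. The additional ingredient is a pair of monotone quantities, one for decreasing and one for increasing variance. Theorem \ref{thm:large} uses the virial weight of Yang \cite{Yan,LY}, which we transport along an affine flow in order to remove the rotational and radial energies. The data in Theorem \ref{thm:ring} are thin vortex rings, similar in shape to the vortex solitons studied by Mizumachi \cite{Miz}. They expand under the centrifugal force before they can collapse.

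\section{Kato Kinetic Energy and Virial Identities}

From here through Section \ref{sec:opt} we rescale so that $M[u]=M[Q]$.

\subsection{A Nonlinear Inequality}\label{sec:ineq}
Let $\Pi\subset\R^N$ be a subspace of dimension $d\ge1$ with orthogonal projection $\pi$. Split $\nabla=\nabla_\Pi+\nabla'$, and put $q_\Pi=d(p-1)/4$ and $q'=q-q_\Pi$. Note that $q_\Pi\ge1$ if $\Pi=\R^N$, or if $\Pi$ is a hyperplane and $s_c\ge1/2$.

To compute $V$ and $L$ in $\Pi$ means to set $V=\int|\pi x|^2|u|^2$ and to maximize only over those $S$ which vanish on $\Pi^\perp$. The quantities $\cL,\cR,\cH$ change accordingly. Fix a maximizing $S$ and define
\begin{equation}\label{A}
A=\alpha\pi+\beta S,\qquad \alpha=\frac{V_t}{4V},\qquad\beta=\frac LV .
\end{equation}
Define $\kappa$ and $\kappa'$ by
\[
2q_\Pi U[Q]\,\kappa=\norm{\nabla_\Pi u}_2^2-(\alpha^2+\beta^2)V,\qquad 2q'U[Q]\,\kappa'=\norm{\nabla'u}_2^2,
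\]
with $\kappa'=1$ if $\Pi=\R^N$. Then
\begin{equation}\label{Hk}
(q-1)\cH=q_\Pi\kappa+q'\kappa'-\cU .
\end{equation}
The first part of the next lemma is a variant of the momentum inequality in \cite{Mil}; compare also \cite{Ban,DR15}.

\begin{lemma}\label{lem:ineq}
We have
\begin{equation}\label{key}
\cH\ge\frac{q\cK-\cU}{q-1}\ge\Phi(\cU).
\end{equation}
If moreover $q_\Pi\ge1$, $L\ne0$, $\cH\le1$ and $\cU\le1$, then $\cU<1$ and $\cU<\kappa$.
\end{lemma}

\begin{proof}
Since $|Ax|^2\le(\alpha^2+\beta^2)|\pi x|^2$, expanding the square gives
\begin{equation}\label{dia}
2q_\Pi U[Q]\,\kappa\ge\norm{(\nabla_\Pi-iAx)u}_2^2
=\norm{\nabla_\Pi|u|}_2^2+\int_{u\ne0}\frac{\big|\pi j-|u|^2Ax\big|^2}{|u|^2}.
\end{equation}
Also $\norm{\nabla'u}_2\ge\norm{\nabla'|u|}_2$. Hence $q_\Pi\kappa+q'\kappa'\ge q\cK$, and \eqref{key} follows from \eqref{Hk} and \eqref{GN}.

Now apply \eqref{GN} to $|u|$ composed with a volume preserving map which dilates $\Pi$ and $\Pi^\perp$ separately. Optimizing the map and using \eqref{dia} gives $\cU\le\kappa^{q_\Pi}(\kappa')^{q'}$.

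If equality holds, then $|u|$ is smooth and positive, and $\nabla_\Pi(u/|u|)=iAx\,u/|u|$ by \eqref{dia}. Equality of mixed derivatives then forces $A$ to be symmetric, so $L=0$. Thus the inequality is strict when $L\neq0$.

Let $\psi(s)=s-1-\log s\ge0$. By \eqref{Hk},
\[
0\ge(q-1)(\cH-1)=q_\Pi\psi(\kappa)+q'\psi(\kappa')-\psi(\cU)+\log\frac{\kappa^{q_\Pi}(\kappa')^{q'}}{\cU}>\psi(\kappa)-\psi(\cU).
\]
So $\cU\ne1$. Since $\psi$ decreases on $(0,1]$, we also get $\kappa>\cU$.
\end{proof}

We will often use a consequence of \eqref{GN} and \eqref{key}: when $\cH\le1$, we have $\cK<1$ if and only if $\cU<1$, and $\cK>1$ if and only if $\cU>1$.

\subsection{Evolution of the Reduced Energy}
Finite variance in $\Pi$ persists in time, and $V_{tt}=8\norm{\nabla_\Pi u}_2^2-16q_\Pi U[u]$, by the usual proof \cite{Caz,Mar}. Set
\[
\cW=\frac{q'\kappa'+(q_\Pi-1)\cU}{q-1},\qquad\text{so that}\qquad\cH-\cW=\frac{q_\Pi}{q-1}(\kappa-\cU).
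\]
Then $\cW\ge0$ if $q_\Pi\ge1$, and $\cW=\cU$ if $\Pi=\R^N$. The conservation laws give
\begin{equation}\label{evol}
V_{tt}=16E[Q]\,(\cE-\cW),\qquad (V\cL)_t=0,\qquad (V\cH)_t=V_t\,\cW .
\end{equation}

\subsection{A Bounded Virial Weight}
The following construction is due to Yang \cite{Yan}, and to Liu and Yang \cite{LY} at this regularity. It is needed only for Theorem \ref{thm:large}. We include a proof for completeness.

\begin{lemma}\label{lem:weight}
Fix $0<\eta_0<\eta_1$ and let $\ell=\log(\eta_1/\eta_0)$. To each density $\rho=g^2$ with $0\le g\in H^1(\R)$ one can associate a function $b=b[\rho]$ on $\R$ such that:
\begin{enumerate}
\item $0\le b\le\norm\rho_1/\eta_0$, $\ 0\le b'\le1$, and $b'=1$ where $\rho\ge\eta_1$;
\item $\norm{(g+\sqrt{\eta_0})\,b''}_2\le C\ell^{-1}\norm{g'}_2$, with $C$ absolute;
\item $\int(b[\rho_1]-b[\rho_2])(F_1-F_2)\ge0$ whenever $F_1-F_2\in L^1$, where $F_i(\xi)=\int_{-\infty}^\xi\rho_i$.
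\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta>0$ choose $P$ with $P''=\eta-\rho$. Let $\omega\ge0$ be the difference between $P$ and its convex envelope. Since $\rho\to0$ at infinity, $\omega$ has compact support. The envelope is affine on each component of $\{\omega>0\}$ and tangent to $P$ at contact points. Hence $\omega\in C^{1,1}$, and $G_\eta:=\int_{-\infty}^\xi\rho+\omega'$ satisfies
\[
G_\eta'=\eta\ \text{ on }\{\omega>0\},\qquad G_\eta'=\rho\le\eta\ \text{ a.e. on }\{\omega=0\}.
\]
Define $b=\ell^{-1}\int_{\eta_0}^{\eta_1}G_\eta\,\eta^{-2}d\eta$. This is an average of the functions $G_\eta/\eta$, which gives (1).

For two densities and the same $\eta$, integration by parts yields
\[
\int(G_1-G_2)(F_1-F_2)=\norm{G_1-G_2}_2^2+\int(\eta-G_2')\omega_1+\int(\eta-G_1')\omega_2\ge0 .
\]
This gives (3).

We have $\omega(\xi)=0$ exactly when the tangent line at $\xi$ lies below $P$. By Taylor's formula, this means that $\Theta(\xi)\le\eta$, where
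\[
\Theta=\sup_{s\ne0}\rho_s\ge\rho,\qquad\rho_s(\xi)=2\int_0^1(1-\mu)\rho(\xi+\mu s)\,d\mu .
\]
The mean $\bar\rho_s$ of $\rho$ between $\xi$ and $\xi+s$ is at most $2\rho_{2s}(\xi)$, and it is a value of $g^2$ on that interval. Therefore
\[
|\rho_s'|=\frac2{|s|}|\bar\rho_s-\rho|\le5\sqrt\Theta\;\mathcal Mg',
\]
where $\mathcal M$ is the uncentered maximal operator. As $\Theta$ is bounded, it is locally absolutely continuous and $|\Theta'|$ obeys the same bound.

With $\vartheta=\min\{\max\{\Theta,\eta_0\},\eta_1\}$ we compute
\[
\ell b'=\log\frac\vartheta{\eta_0}+\frac\rho\vartheta-\frac\rho{\eta_1},\qquad
\ell b''=\Big(1-\frac\rho\vartheta\Big)\frac{\vartheta'}\vartheta+\Big(\frac1\vartheta-\frac1{\eta_1}\Big)\rho'.
\]
Thus $b''=0$ a.e.\ where $\Theta\ge\eta_1$. Elsewhere $\vartheta\ge\max\{\rho,\eta_0\}$ and $\ell|b''|\le7\vartheta^{-1/2}\mathcal Mg'$ a.e. The maximal theorem gives (2).
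\end{proof}

\section{Global Existence and Blow-Up}

All hypotheses are invariant under time reversal, so we consider only $t\ge0$.

\subsection{Proof of Theorem \ref{thm:scat}}
We treat both cases together, using only $q_\Pi\ge1$. Condition \eqref{scat} is equivalent to
\begin{equation}\label{scat2}
(\cE-1)\cH\le\cL .
\end{equation}
Since $\cL\le\cE-\cH$, \eqref{scat2} implies $\cH\le1$. Initially $\cU<1$ by \eqref{GN}, so $\cH>0$ by \eqref{key}, and hence $L\ne0$.

By Lemma \ref{lem:ineq} and continuity, $\cU<1$ and $\cW<\cH$ for as long as $\cH\le1$. The bound on $\cU$ controls $\norm{\nabla u}_2$, so the solution cannot blow up during that time.

\step{I}{Decreasing Variance} Suppose $V_t(0)<0$. While $V_t\le0$, \eqref{evol} gives
\[
\partial_t\big[V\big((\cE-1)\cH-\cL\big)\big]=(\cE-1)V_t\cW\le0 .
\]
So \eqref{scat2} persists, and with it $\cH\le1$. Then $V_{tt}\ge16E[Q](\cE-1)>0$, and $V_t$ vanishes at a finite time $t_0$. If $V_t(0)\ge0$, put $t_0=0$. In both cases $V_t\ge0$, $\cH\le1$ and $\cU<1$ at $t_0$.

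\step{II}{Increasing Variance} Let $[t_0,t_1)$ be the maximal interval on which $\cU<1$ and $\cW<\min\{\cH,\cE\}$. On its interior $V_{tt}>0$, so $V_t>0$ and
\[
V\cH_t=V_t(\cW-\cH)<0 .
\]
If $t_1$ were finite, the solution would extend past $t_1$, with $\cH(t_1)<1$ and $\cU(t_1)\le1$. Lemma \ref{lem:ineq} would then contradict maximality. So $t_1=\infty$, and $\cK<1$ for all $t\ge0$.

For $t\ge t_0+1$ we have $\cU<1$ and $\Phi(\cU)\le\cH(t_0+1)<1$. Hence $\limsup_{t\to\infty}\cU<1$, and Theorem \ref{thm:DR}(1) applies. \qed

\subsection{Proof of Theorem \ref{thm:blow}}
Here $\Pi=\R^N$. Since $q/(q-1)=N/(2s_c)$, we have $\lambda=\cL/(\cE-\Phi(\cE))$. Expanding $\Phi(\cE\lambda^q)$ shows that \eqref{blow} is equivalent to
\begin{equation}\label{blow2}
\lambda>1\qquad\text{and}\qquad\cH>\Phi(\cE\lambda^q).
\end{equation}

\step{I}{A Monotone Quantity} Let $V_c=\lambda V(0)$. While $V\le V_c$, we have $\cH\le\cE-\cL\le\Phi(\cE)<1$. During this time $\cU$ cannot cross $1$, by \eqref{key}, so $\cU>1$. Define $y(t)>1$ by $\Phi(y)=\cH$. Then $\cU\ge y\ge\cE$, and in particular $V_{tt}\le0$.

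From \eqref{evol} and the identity $\Phi(y)-y=qy\Phi'(y)$ we obtain
\[
(V^qy)_t=V^{q-1}V_t\,\frac{\cU-y}{\Phi'(y)} .
\]
As $\Phi'(y)<0$, the quantity $V^qy$ does not increase while $V_t\ge0$. By \eqref{blow2}, its initial value is less than $\cE V_c^q$.

\step{II}{Blow-Up} Suppose $V$ reaches $V_c$ for the first time at $t_1$. By concavity $V_t\ge0$ on $[0,t_1]$. Hence $V^qy<\cE V_c^q$ at $t_1$, which contradicts $y\ge\cE$. So $V<V_c$, and $V$ is concave on the whole forward lifespan.

If the solution were global, positivity and concavity would give $V_t\ge0$ for all $t\ge0$. Then $V^q\le V(0)^qy(0)/\cE<V_c^q$. It follows that $\cH\le\Phi(\cE)-c$ for some $c>0$, and so $V_{tt}\le-c'<0$ for all $t\ge0$. This is impossible because $V>0$.

\step{III}{Comparison with \eqref{Mcond}} Assume \eqref{Mcond} and put $z=\cE+2\cR/(\mu-1)$. Bernoulli's inequality shows that $\nu:=\cL/(\cE-\Phi(z))>\mu$. The inequality $(q-1)\cE+z\ge q\cE^{1-1/q}z^{1/q}$ gives
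\[
\cE-\Phi(z)\ge(z/\cE)^{1/q}(\cE-\Phi(\cE)).
\]
Therefore $\cE\lambda^q\ge z\nu^q>\cE$, and
\[
\Phi(\cE\lambda^q)\le\Phi(z\nu^q)=\nu\Phi(z)-z\,\frac{\nu^q-\nu}{q-1}
<\cE-\cL-(z-\cE)(\nu-1)\le\cH .
\]
This is \eqref{blow2}. \qed

\subsection{Proof of Theorem \ref{thm:large}}
The last assertion of the theorem is proved in Section \ref{sec:opt}. Put $\varepsilon=V(0)^{-1/2}$. Constants $C$ depend only on $N,p,\delta,K_0$, and constants $C_\tau$ may also depend on $\tau$. We will choose $\eta_1$, $\eta_0$, $\tau$ and the bound on $\varepsilon$ in this order. Suppose, for a contradiction, that $u$ exists on $[0,\tau]$.

\step{I}{The Modulated Energy} Let $A=\alpha I+\beta S$ be the matrix \eqref{A} at time $0$, so that $|\alpha|+|\beta|\le C\varepsilon$. Define
\[
\nabla_A=\nabla-iAx,\qquad j_A=j-|u|^2Ax,\qquad h(t)=\frac{\frac12\norm{\nabla_Au}_2^2-U[u]}{E[Q]} .
\]
As in Lemma \ref{lem:ineq}, $h\ge\Phi(\cU)$. Also
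\[
E[Q]\,h\le E[u]-\tfrac14\alpha V_t-\beta L+\tfrac12(\alpha^2+\beta^2)V,
\]
and the right side equals $E[Q]\cH$ at $t=0$. Let $Y(t)=\int_0^t\cU$. By \eqref{evol}, $|V_t(t)-V_t(0)|\le C(\tau+Y)$ and $V(t)-V(0)\le C_\tau/\varepsilon$. Hence
\begin{equation}\label{hY}
h\le1-\delta+C_\tau\varepsilon(1+Y).
\end{equation}
Let $T\le\tau$ be maximal such that, on $[0,T)$,
\begin{equation}\label{boot}
\cU>1,\qquad h<1-\delta+\tfrac\delta2\,\cU .
\end{equation}
Then $T>0$. On $[0,T]$ we have $h-\cU\le-\frac\delta2\cU$ and $\norm u_{H^1}^2+\norm{\nabla_Au}_2^2\le C\cU$.

\step{II}{A Virial Identity in a Moving Frame} Let $\nu(t)$ be one of the vectors $\nu_k=\exp(-2tA^T)e_k$, $1\le k\le N$. These are orthogonal, of length $1+O(\varepsilon\tau)$. Let $\rho(t,\xi)$ and $J(t,\xi)$ be the densities of the images of $|u|^2dx$ and $\nu\cdot j_A\,dx$ under $x\mapsto\xi=\nu\cdot x$. Then $\norm{\partial_\xi\sqrt\rho}_2\le C\norm{\nabla u}_2$. The continuity equation gives $\partial_t\int_{-\infty}^\xi\rho=-2J$.

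Recall the local momentum identity for a real vector field $X$:
\[
\partial_t\!\int\! X\cdot j=\int\! X_t\cdot j+2\partial_aX_b\operatorname{Re}(\partial_a\bar u\,\partial_bu)+\tfrac12\nabla\operatorname{div}X\cdot\nabla|u|^2-\tfrac{p-1}{p+1}|u|^{p+1}\operatorname{div}X .
\]
Take $X=b(\nu\cdot x)\nu$ with $b$ independent of time, and subtract $\partial_t\int X\cdot Ax\,|u|^2$. Since $X_t+2(Ax\cdot\nabla)X=-2bA^T\nu$, we find $\partial_t\int bJ\,d\xi=D(b,t)$, where
\begin{align*}
D(b,t)={}&2\int b'|\nu\cdot\nabla_Au|^2-\tfrac{p-1}{p+1}|\nu|^2\int b'|u|^{p+1}\\
&+\tfrac12|\nu|^2\int b''\,\nu\cdot\nabla|u|^2-2\int b\,\nu\cdot A(j+j_A).
\end{align*}
By mollification, this holds whenever $b\in W^{1,\infty}$ and $b''\in L^2$.

Now let $b_t=b[\rho(t)]$ be the weight of Lemma \ref{lem:weight}. Since $s_c\le1/2$, we have $(N-1)(p-1)\le4$. The Gagliardo--Nirenberg inequality on the hyperplanes $\nu\cdot x=\xi$ then gives, as in \cite{LY},
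\[
\int(1-b_t')|u|^{p+1}\le\int_{\rho(\nu\cdot x)\le\eta_1}|u|^{p+1}\le C\eta_1^{(p-1)/2}\norm u_{H^1}^2 .
\]
By Lemma \ref{lem:weight}(2), the third term of $D(b_t,t)$ is at most $C\ell^{-1}\cU$. The fourth is at most $C\varepsilon\eta_0^{-1}\cU$. We sum over $k$ and use $2\norm{\nabla_Au}_2^2-4qU[u]=4E[Q](h-\cU)$. This gives, on $[0,T]$,
\begin{equation}\label{Dneg}
\sum_kD(b_t,t)\le-2\delta E[Q]\,\cU+C\big(\eta_1^{(p-1)/2}+\ell^{-1}+\varepsilon\tau+\varepsilon\eta_0^{-1}\big)\cU\le-\delta E[Q]\,\cU ,
\end{equation}
once $\eta_1$, then $\eta_0$, and finally $\varepsilon$ are small enough.

\step{III}{Time Dependence of the Weight} Let $\bar J$ be the time average of $J$ over $[t,t+s]$. Lemma \ref{lem:weight}(3) gives $\int(b_{t+s}-b_t)\bar J\le0$. Hence
\begin{align*}
\int b_{t+s}J(t+s)-\int b_tJ(t)&\le\int b_{t+s}\big(J(t+s)-\bar J\big)+\int b_t\big(\bar J-J(t)\big)\\
&=\tfrac s2\big[D(b_{t+s},t+s)+D(b_t,t)\big]+o(s),
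\end{align*}
uniformly on $[0,T]$. To justify the error term, integrate over the hyperplanes $\nu\cdot x=\xi$. Then $D(b,\cdot)$ pairs $b$ and $b'$ with continuous curves in $L^1(\R)$, and $b''$ with the continuous curve $\frac12|\nu|^4\partial_\xi\rho$ in $L^2(\R)$. By Lemma \ref{lem:weight}, the functions $D(b_t,\cdot)$, $0\le t\le T$, are therefore equicontinuous.

Set $Z(t)=\sum_k\int b_tJ(t)$. Summing over fine partitions and using \eqref{Dneg}, we obtain
\[
Z(t)-Z(0)\le-\delta E[Q]\,Y(t).
\]
Moreover $|Z|\le C\sqrt\cU$, $\cU(0)\le C$ and $\cU\ge1$. Consequently
\begin{equation}\label{Ric}
Y\le C_1\sqrt\cU\qquad\text{on }[0,T],
\end{equation}
with $C_1$ independent of $\tau$ and $\varepsilon$.

\step{IV}{Closing the Bootstrap} Take $\tau=2+C_1^2$. For small $\varepsilon$, \eqref{hY} and \eqref{Ric} give $h\le1-\delta+\frac\delta4\cU$ on $[0,T]$. This also excludes $\cU(T)=1$, because $h\ge\Phi(\cU)$. Thus \eqref{boot} holds at $T$, and so $T=\tau$.

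But $Y(1)\ge1$, and \eqref{Ric} says that $(1/Y)_t\le-C_1^{-2}$. This forces $\tau\le1+C_1^2$, a contradiction. \qed

\section{Optimality and Failure of the Dichotomy}

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:opt}
Choose $\cE_0\in(1,\cE)$ such that $\cL/a+\cR/\cE<1$, where $a=\cE-\cE_0$. Let $w$ be the radial solution of Theorem \ref{thm:DR}(2), with $b$ chosen so that $E[w]=\cE_0E[Q]$.

As $t\to-\infty$ we have $U[w]\to0$, and so $V_{tt}\to16E[w]$. Hence the radial energy of $w$ tends to $\cE_0$, and its Kato kinetic energy tends to $0$ by \eqref{key}. Let $\phi=w(-T)$, with variance $V_1$ and radial energy $\cR_1$. For large $T$, the function $\phi$ has $\cK<1$ and $V_t<0$, and
\[
\cR<(1-\cL/a)(\cR_1+a).
\]

Put $n_2=\sqrt{\cL/a}$. On the half circle $n_0>0$, $n_0^2+n_1^2=1-n_2^2$, the function $n_1\sqrt a-n_0\sqrt{\cR_1}$ takes positive values, and it takes the value $-\sqrt{(1-n_2^2)(\cR_1+a)}$. So it equals $-\sqrt\cR$ at some point. With this point, define
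\[
\xi=\sqrt{\frac{2aE[Q]}{M[Q]}}\;e_1,\qquad x_0=\sqrt{\frac{V_1}{M[Q]}}\;\frac{n_1e_1+n_2e_2}{n_0},\qquad u_0=e^{i\xi\cdot x}\phi(x-x_0).
\]
Passing from $\phi$ to $u_0$ increases $E$, $V$, $V_t/4$ and $L$ respectively by
\begin{equation}\label{add}
\tfrac12M[Q]|\xi|^2,\qquad M[Q]|x_0|^2,\qquad M[Q]\,x_0\cdot\xi,\qquad M[Q]\,|x_0\wedge\xi| .
\end{equation}
Hence $V[u_0]=V_1/n_0^2$, and $u_0$ has the prescribed values of $\cE,\cL,\cR$. Its solution blows up by Galilean invariance. This proves (1).

For (2), a diagonal argument lets us assume $\cL>0$, so that $x_0\ne0$. Let $\chi$ be a radial cutoff, equal to $1$ near $0$ and supported in $|x|\le|x_0|/2$. Let $\varphi\in C_c^\infty$ be real and even, with $2\norm\varphi_2^2=M[Q]$. Set
\[
u_{0,n}=\chi(x/n)\phi+\frac1n\sum_\pm e^{\pm in\xi\cdot x}\varphi(x\mp nx_0).
\]
These functions are even and bounded in $H^1$, and they converge to $\phi$ in $L^2$. For large $n$ the three terms have disjoint supports. In the limit, the last two contribute exactly \eqref{add}, and contribute nothing to $M$, $U$ or $\norm{\nabla|u|}_2$. So the parameters converge as required, and $\cK<1$ for large $n$.

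Suppose $\sup_{t\ge0}\cK$ stayed bounded along a subsequence. By \eqref{GN} and conservation of energy, those solutions would be forward global and uniformly bounded in $H^1$. Solutions bounded in $H^1$ depend continuously on their data in $L^2$ \cite[Chapter 4]{Caz}. So they would converge in $L^2$ to $w(t-T)$ at each time before $w$ blows up. Then $\nabla w$ would remain bounded in $L^2$, a contradiction. \qed

\medskip
The same solutions show that the energy assumption in Theorem \ref{thm:large} is optimal. Given numbers $\cE$ and $\cL,\cR\ge0$ with $\cE_0:=\cE-\cL-\cR>1$, take $w$ as above. Let $\phi=\overline{w(t_0)}$, with $t_0$ so close to the blow-up time that $\cK>1$. The solution with data $\phi$ scatters forward in time.

Choose $\xi$ with $\frac12M[Q]|\xi|^2=(\cL+\cR)E[Q]$, and let $x_0\to\infty$ along a suitable ray. By \eqref{add}, the data $e^{i\xi\cdot x}\phi(x-x_0)$ are bounded in $H^1$, have $V\to\infty$, and have parameters converging to $(\cE,\cL,\cR)$. All of them have $\cK>1$ and scatter forward in time.

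\subsection{Proof of Theorem \ref{thm:ring}}
We no longer normalize the mass. Write $x=(r\cos\theta,r\sin\theta,z)$ with $z\in\R^{N-2}$, and put
\[
d=N-1,\qquad a=\tfrac{p-1}2\le\tfrac2d,\qquad\sigma=2(q-1).
\]
Given $B>0$ and a large integer $m$, let $R=\sqrt{m/B}$ and $y=(r-R,z)\in\R^d$. We will have $R\ge1$ and $BR\ge1$. The data are
\[
u_0=e^{im\theta}(R/r)^{1/2}f_0(y),
\]
with $f_0\in C_c^\infty(\R^d)$ real and supported in $|y|\le R/2$. They have zero linear momentum, $V_t=0$ and $L=mM[u_0]$. We write $U_d[f]=\frac1{p+1}\int_{\R^d}|f|^{p+1}$.

\step{I}{The Equation on the Ring} By uniqueness, $e^{-im\theta}u$ is independent of $\theta$. Let $\Lambda=\sqrt{1+4B^2t^2}$ and $g=\Lambda^{-\sigma}$. Define $f$ by a lens transform (see \cite{Car}):
\[
u(t,\Lambda x)=\Lambda^{-N/2}e^{iB^2t|x|^2}e^{im(\theta-\arctan2Bt)}(R/r)^{1/2}f(t,y).
\]
Then $f/r\in L^2$ and $\norm f_2$ is constant. Extended by zero to $r\le0$, the function $f$ lies in $H^1(\R^d)$. For $r>0$,
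\begin{equation}\label{feq}
i\Lambda^2f_t+\Delta_yf-Wf=-g\,(R/r)^a|f|^{p-1}f,\qquad W=\Big(\frac mr-Br\Big)^2+B^2|z|^2-\frac1{4r^2}.
\end{equation}
Set
\[
\sk=\frac12\int|\nabla f|^2+W|f|^2,\qquad\su=\frac1{p+1}\int(R/r)^a|f|^{p+1},\qquad\sh=\sk-g\su .
\]
Changing variables gives
\begin{equation}\label{ringid}
U[u]=2\pi R\Lambda^{-2}g\,\su,\qquad
2\pi R\,\sh=\Lambda^2E[u]-\tfrac12B^2tV_t+\tfrac12B^2V-BL .
\end{equation}
Since $V_{tt}=16E[u]-8\sigma U[u]$, it follows that $\sh_t=-g_t\su$.

\step{II}{A Barrier} We will arrange that $\sh(0)<0$ and $\su(0)<C_*$ for a constant $C_*$. Let $t_*$ be the first time at which $\su=C_*$, with $t_*=\infty$ if there is none. By \eqref{ringid}, the solution does not blow up at or before $t_*$. As $g$ decreases from $1$, for $t\le t_*$ we have
\begin{equation}\label{barrier}
\sk(t)\le\int_0^t(-g_t)\su+g(t)\su(t)\le C_* .
\end{equation}

Let $\zeta=R/r-1$. Then $|m/r-Br|\ge BR|\zeta|$ and $(4r^2)^{-1}\le(1+\zeta^2)/(2R^2)$. Hence
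\begin{equation}\label{coer}
\tfrac12\norm{\nabla f}_2^2+\tfrac14(BR)^2\norm{\zeta f}_2^2\le\sk+R^{-2}\norm{f_0}_2^2 .
\end{equation}
By H\"older's inequality,
\[
\int|\zeta|^a|f|^{p+1}\le\norm{\zeta f}_2^a\norm f_n^{a+2},\qquad n=\frac{2(2+a)}{2-a}\le\frac{2(d+1)}{d-1},
\]
and $H^1(\R^d)\subset L^n$. Also $|(R/r)^a-1|\le C(|\zeta|^a+|\zeta|^{a/2})$. So for $t\le t_*$,
\begin{equation}\label{flat}
|\su-U_d[f]|\le C(BR)^{-a/2},
\end{equation}
where $C$ depends only on $N$, $p$, $C_*$ and a bound for $\norm{f_0}_2$. Finally, $W\le9B^2|y|^2$ on the support of $f_0$, so
\begin{equation}\label{h0}
\sh(0)\le\tfrac12\norm{\nabla f_0}_2^2-U_d[f_0]+\tfrac92B^2\norm{yf_0}_2^2+CR^{-1}\int|y||f_0|^{p+1}.
\end{equation}
We now choose the parameters so that $t_*=\infty$ and $\sh(0)\le-cB^2$, with $c>0$ fixed and $B^2R\to\infty$.

\step{III}{The Case $s_c<1/2$} Fix $f_0$ with $\frac12\norm{\nabla f_0}_2^2<U_d[f_0]$, then fix $B$ small, and let $m\to\infty$. By \eqref{h0}, $\sh(0)\le-cB^2$ for large $m$. If $t_*<\infty$, then \eqref{barrier}--\eqref{flat} and the Gagliardo--Nirenberg inequality in $\R^d$ give
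\[
C_*\le C(C_*+1)^{d(p-1)/4}+o(1),
\]
with $C$ independent of $C_*$. The exponent is less than $1$. So this is false if $C_*$ is fixed large and then $m$ is taken large.

\step{IV}{The Case $s_c=1/2$} Now $p=1+4/d$. Let $P$ be the ground state of $\Delta P-P+P^p=0$ in $\R^d$. By \cite{Wei},
\begin{equation}\label{GNd}
U_d[f]\le\tfrac12\big(\norm f_2/\norm P_2\big)^{p-1}\norm{\nabla f}_2^2,\qquad\tfrac12\norm{\nabla P}_2^2=U_d[P].
\end{equation}
Define $c_0$ and $t_1>0$ by $c_0U_d[P]=5\norm{yP}_2^2$ and $\sigma t_1^2=2c_0$. Take
\[
f_0=(1+c_0B^2)^{1/(p-1)}\chi(y/R)P,\qquad C_*=4U_d[P],
\]
where $0\le\chi\le1$ is a cutoff supported in $|y|\le\frac12$ and equal to $1$ near $0$. Let $B\to0$, with $m$ chosen so that $R\ge e^{1/B}$. Then the cutoff errors and the error terms in \eqref{coer}--\eqref{h0} are all $o(B^2)$. In particular,
\[
\sh(0)\le-\tfrac12B^2\norm{yP}_2^2+o(B^2).
\]

We claim that, for small $B$,
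\begin{equation}\label{short}
\su\le\tfrac12C_*\qquad\text{on }[0,\min\{t_1,t_*\}].
\end{equation}
Otherwise, along a sequence $B\to0$, the bound fails at times $t_B\to\bar t\le t_1$. On $[0,t_B]$, $f$ is bounded in $H^1$ by \eqref{barrier} and \eqref{coer}, and $f_t$ is bounded in $H^{-1}_{\rm loc}$ by \eqref{feq}. Extend $f$ to be constant in time after $t_B$. A subsequence then converges in $C([0,t_1];L^2_{\rm loc})$.

Locally uniformly, $W\to0$ and $\Lambda,g,R/r\to1$. So on $[0,\bar t]$ the limit is an $L^\infty_tH^1$ solution of $if_t+\Delta f=-|f|^{p-1}f$ with data $P$. By uniqueness in this class \cite[Proposition 4.2.1]{Caz}, it equals $e^{it}P$. Since the $L^2$ norms converge, $f(t_B)\to e^{i\bar t}P$ in $L^2$, and hence in $L^{p+1}$. Then $\su(t_B)\to C_*/4$ by \eqref{flat}. This contradiction proves \eqref{short}.

Suppose $t_*<\infty$. By \eqref{short}, $t_*>t_1$. Since $1-g(t_1)=4c_0B^2+O(B^4)$, inserting \eqref{short} into \eqref{barrier} gives
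\[
\sk(t_*)\le C_*-\tfrac12(1-g(t_1))C_*=C_*(1-2c_0B^2)+O(B^4).
\]
On the other hand, \eqref{coer}, \eqref{flat} and \eqref{GNd} give
\[
C_*=\su(t_*)\le(1+c_0B^2)\sk(t_*)+o(B^2).
\]
These two bounds are incompatible for small $B$. So $t_*=\infty$.

\step{V}{Conclusion} In both cases $\su\le C_*$ for all $t\ge0$. By \eqref{ringid}, the solution is forward global and $U[u(t)]\to0$. It scatters forward by Theorem \ref{thm:DR}(1). Since $u(-t,x_1,x_2,z)=\overline{u(t,x_1,-x_2,z)}$, it also scatters backward.

At $t=0$ we have $M[u_0]=2\pi R\norm{f_0}_2^2\to\infty$, and
\[
E[u_0]-\frac{L^2}{2V}\le E[u_0]-BL+\tfrac12B^2V=2\pi R\,\sh(0)\to-\infty .
\]
Thus $\cE-\cL\to-\infty$, and then $\cK>1$ by \eqref{key}. Finally $V=(1+o(1))R^2M[u_0]$, so \eqref{ringid} gives $E[u_0]=(\frac12+o(1))B^2R^2M[u_0]$. Hence $\cE\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Ban} V. Banica. Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 3:139--170, 2004.

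\bibitem{CFR} L. Campos, L. G. Farah, and S. Roudenko. Threshold solutions for the nonlinear Schr\"odinger equation. \emph{Rev. Mat. Iberoam.}, 38:1637--1708, 2022.

\bibitem{Car} R. Carles. Critical nonlinear Schr\"odinger equations with and without harmonic potential. \emph{Math. Models Methods Appl. Sci.}, 12:1513--1523, 2002.

\bibitem{Caz} T. Cazenave. \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes 10. American Mathematical Society, 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler. Rapidly decaying solutions of the nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 147:75--100, 1992.

\bibitem{CMR} M. Czubak, I. Miller, and S. Roudenko. Dichotomy results for the electromagnetic Schr\"odinger equations. Preprint, 2024.

\bibitem{DHR} T. Duyckaerts, J. Holmer, and S. Roudenko. Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation. \emph{Math. Res. Lett.}, 15:1233--1250, 2008.

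\bibitem{DR10} T. Duyckaerts and S. Roudenko. Threshold solutions for the focusing 3D cubic Schr\"odinger equation. \emph{Rev. Mat. Iberoam.}, 26:1--56, 2010.

\bibitem{DR15} T. Duyckaerts and S. Roudenko. Going beyond the threshold: scattering and blow-up in the focusing NLS equation. \emph{Comm. Math. Phys.}, 334:1573--1615, 2015. Numbering as in arXiv:1409.4821.

\bibitem{FXC} D. Fang, J. Xie, and T. Cazenave. Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation. \emph{Sci. China Math.}, 54:2037--2062, 2011.

\bibitem{Gue} C. D. Guevara. Global behavior of finite energy solutions to the $d$-dimensional focusing nonlinear Schr\"odinger equation. \emph{Appl. Math. Res. Express}, (2):177--243, 2014.

\bibitem{Ham} M. Hamano. Scattering and blow-up solutions to nonlinear Schr\"odinger equation beyond the threshold. arXiv:2606.15731, 2026.

\bibitem{HPR} J. Holmer, R. Platte, and S. Roudenko. Blow-up criteria for the 3D cubic nonlinear Schr\"odinger equation. \emph{Nonlinearity}, 23:977--1030, 2010.

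\bibitem{HR} J. Holmer and S. Roudenko. A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.}, 282:435--467, 2008.

\bibitem{Kwo} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LY} B. Liu and B. Yang. Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$. arXiv:2612.14554, 2026.

\bibitem{Mar} Y. Martel. Blow-up for the nonlinear Schr\"odinger equation in nonisotropic spaces. \emph{Nonlinear Anal.}, 28:1903--1908, 1997.

\bibitem{Mil} I. Miller. Scattering and blow-up in both time directions above the ground state for the focusing nonlinear Schr\"odinger equation. arXiv:2412.06962, 2024.

\bibitem{Miz} T. Mizumachi. Instability of vortex solitons for 2D focusing NLS. \emph{Adv. Differential Equations}, 12:241--264, 2007.

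\bibitem{NS} K. Nakanishi and W. Schlag. Global dynamics above the ground state energy for the cubic NLS equation in 3D. \emph{Calc. Var. Partial Differential Equations}, 44:1--45, 2012.

\bibitem{Wei} M. I. Weinstein. Nonlinear Schr\"odinger equations and sharp interpolation estimates. \emph{Comm. Math. Phys.}, 87:567--576, 1982/83.

\bibitem{Yan} B. Yang. Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation. arXiv:2611.40675, 2026.

\end{thebibliography}

\end{document}
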